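\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\newcommand{\di}{\mathrm{d}}
\newcommand{\DOC}{\mathcal{D}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\Flux}{\mathfrak{F}}
\newcommand{\opS}{\mathcal{S}}
\newcommand{\opT}{\mathcal{T}}
\newcommand{\Sph}{\mathbb{S}^3}
\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title[Mode stability for Maxwell field on Myers--Perry]{Mode stability for Maxwell field on all subextremal five-dimensional Myers--Perry black holes}
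\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We study Maxwell field outside a rotating black hole in five spacetime dimensions. In every subextremal Myers--Perry spacetime, with no smallness or symmetry assumption on the two angular momenta, we prove that the Maxwell equations have no exponentially growing mode, no outgoing mode of nonzero real frequency, and no stationary mode other than the Coulomb field. There is no Teukolsky equation in this setting. In its place we use two symmetry operators built from the principal tensor, which reduce the existence of an arbitrary mode to that of a solution to an explicit $2\times2$ system of ordinary differential equations. A flux of this system is monotone across the inner horizon, and this excludes all real frequencies, including the superradiant ones.
\end{abstract}

\maketitle

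\section{Introduction}

This paper concerns the stability of Maxwell field, a two-form $F$ solving
\begin{align}\label{eq:Maxwell}
\di F=0,\qquad \delta F=0,
\end{align}
in the exterior of a subextremal Myers--Perry black hole of dimension $4+1$.

Our starting point is the work of Ma \cite{Ma}, where the decay of Maxwell field on Kerr is deduced from a basic energy and Morawetz (BEAM) estimate. When the black hole rotates rapidly, superradiance could make such an estimate false, and the way to exclude this is a mode stability theorem. On Kerr, that theorem rests on the Teukolsky equation, and the decay problem is by now solved in the full subextremal range. In five dimensions the extreme components of $F$ do not decouple \cite{DurkeeReall}, and to our knowledge it has remained open whether a rotating black hole is stable to electromagnetic perturbations even at the level of modes. We settle this question.

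\subsection{Myers--Perry spacetimes}

The family \cite{MyersPerry} has a mass parameter $\mu$ and two rotation parameters $a,b$. Up to isometry, its subextremal range is
\begin{align}\label{eq:range}
a\geq b\geq 0,\qquad \mu>(a+b)^2 .
\end{align}
Put $x=r^2$, $p^2=a^2\cos^2\theta+b^2\sin^2\theta$, $\rho^2=r^2+p^2$, and
\begin{align*}
X=(x+a^2)(x+b^2)-\mu x=(x-x_+)(x-x_-),\qquad 0\leq x_-<x_+=r_+^2 .
\end{align*}
With $\theta\in[0,\pi/2]$ and $\vartheta=\di t-a\sin^2\theta\,\di\phi_1-b\cos^2\theta\,\di\phi_2$, the metric in Boyer--Lindquist (B--L) coordinates is
\begin{align*}
g=-\di t^2+\frac{\mu}{\rho^2}\vartheta^2+\frac{\rho^2r^2}{X}\di r^2+\rho^2\di\theta^2+(x+a^2)\sin^2\theta\,\di\phi_1^2+(x+b^2)\cos^2\theta\,\di\phi_2^2 .
\end{align*}
The case $a=b=0$ is the Schwarzschild--Tangherlini metric. The ingoing coordinates $(v,r,\theta,\tilde\phi_1,\tilde\phi_2)$, given by
\begin{align*}
\di v=\di t+\tfrac{(x+a^2)(x+b^2)}{X}\di r,\qquad
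\di\tilde\phi_1=\di\phi_1+\tfrac{a(x+b^2)}{X}\di r,\qquad
\di\tilde\phi_2=\di\phi_2+\tfrac{b(x+a^2)}{X}\di r,
\end{align*}
are regular at the future event horizon $r=r_+$. We write $\DOC=\mathbb{R}_v\times[r_+,\infty)\times\Sph$ for the exterior together with this horizon. For large $r$, tensors are expressed in the Cartesian coordinates $t$ and $(r\sin\theta e^{i\phi_1},r\cos\theta e^{i\phi_2})\in\mathbb{C}^2=\mathbb{R}^4$.

The \emph{Coulomb field} is $F_C=\di(\rho^{-2}\vartheta)=\mu^{-1}\di(\partial_t)^\flat$. It solves \eqref{eq:Maxwell}, and its charge $\int_{\Sph}\star F_C$ is nonzero.

\subsection{The principal tensor and two symmetry operators}

Define the vector fields
\begin{align*}
&\xi=\partial_t,\qquad \eta=ab\,\partial_t+b\,\partial_{\phi_1}+a\,\partial_{\phi_2},\qquad
\bL=(x+a^2+b^2)\partial_t+a\,\partial_{\phi_1}+b\,\partial_{\phi_2},\\
&\bK=ab\,\eta+x\bL,\qquad
\bM=(a^2-b^2)\sin\theta\cos\theta\,\partial_t+a\cot\theta\,\partial_{\phi_1}-b\tan\theta\,\partial_{\phi_2}.
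\end{align*}
If $a>0$, an orthonormal frame on $\{r>r_+,\ 0<\theta<\pi/2\}$ is (cf.\ \cite{Wu})
\begin{align}\label{eq:frame}
e_0=\frac{\bK}{r\rho\sqrt X},\quad e_1=\frac{\sqrt X}{r\rho}\partial_r,\quad e_2=\frac{\partial_\theta}{\rho},\quad e_3=\frac{\bM}{p\rho},\quad e_4=\frac{\eta}{rp}.
\end{align}
Denote the dual coframe by $e^i$, and let $\mathrm{vol}=e^0\wedge\dots\wedge e^4$. The \emph{principal tensor}
\begin{align*}
h=\tfrac12\di\big[(p^2-r^2)\di t+a(x+a^2)\sin^2\theta\,\di\phi_1+b(x+b^2)\cos^2\theta\,\di\phi_2\big]=r\,e^0\wedge e^1+p\,e^2\wedge e^3
\end{align*}
is smooth on $\DOC$, is invariant under $\partial_t,\partial_{\phi_1},\partial_{\phi_2}$, and satisfies \cite{KubiznakFrolov}
\begin{align}\label{eq:CKY}
\nabla_ch_{ab}=g_{ca}\xi_b-g_{cb}\xi_a .
\end{align}

\begin{definition}
Let $\hh$ be the derivation of the exterior algebra with $\hh A=\iota_{A^\sharp}h$ on one-forms. For a two-form $F$ and a one-form $A$, define
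\begin{align*}
H[F]=\tfrac12h^{ab}F_{ab},\qquad G[A]=H[\di A]+2A(\xi),
\end{align*}
and define a one-form $B[F]$ by $\iota_{B[F]^\sharp}\mathrm{vol}=-h\wedge F$. Put
\begin{align*}
\opS F=\di B[F].
\end{align*}
If $\Lie_\xi F=-i\omega F$ with $\omega\neq0$, put also
\begin{align*}
A[F]=\frac{\delta\hh F}{-2i\omega},\qquad \opT F=\di\hh A[F].
\end{align*}
\end{definition}

Both $\opS$ and $\opT$ will be shown to map Maxwell fields to Maxwell fields.

\subsection{Modes and the radial system}

Let $\Box=-(\di\delta+\delta\di)$ be the wave operator on forms. All fields are complex valued.

\begin{definition}\label{def:mode}
Let $\im\omega\geq0$ and $m=(m_1,m_2)\in\mathbb{Z}^2$. A smooth form $u$ on $\DOC$ has \emph{frequency} $(\omega,m)$ if $\Lie_\xi u=-i\omega u$ and $\Lie_{\partial_{\phi_j}}u=im_ju$. It is a \emph{mode} if, in addition, $\Box u=0$ and the following holds on $\{t=0\}$ as $r\to\infty$:
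\begin{enumerate}
\item if $\im\omega>0$, then $u$ is polynomially bounded (a \emph{growing mode});
\item if $\omega\in\mathbb{R}\setminus\{0\}$, then $e^{-i\omega r}u$ is a symbol of some finite order;
\item if $\omega=0$, then $u\to0$.
\end{enumerate}
A \emph{Maxwell mode} is a two-form mode solving \eqref{eq:Maxwell}.
\end{definition}

No ansatz is imposed on the dependence on $(r,\theta)$. On functions of frequency $(\omega,m)$, the fields $\eta,\bL,\bK,\bM$ act as $-i\sigma,-iL,-iK,-iJ$, where
\begin{align*}
&\sigma=ab\omega-bm_1-am_2,\qquad L=\omega(x+a^2+b^2)-am_1-bm_2,\qquad K=ab\sigma+xL,\\
&J=(a^2-b^2)\omega\sin\theta\cos\theta-am_1\cot\theta+bm_2\tan\theta .
\end{align*}
Given constants $\tau,s$ with $\tau s=\sigma$, the \emph{radial system} for $\bw=(W,U)^T$ is
\begin{align}\label{eq:radial}
2X\frac{\di\bw}{\di x}=N\bw,\qquad
N=\begin{pmatrix}ab\tau-sL& x+s^2\\ \tau^2(x-x_+-x_-)-L^2& sL-ab\tau\end{pmatrix}.
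\end{align}
A solution on $(x_+,\infty)$ is called \emph{ingoing} if $(x-x_+)^{i\varsigma}\bw$ is smooth up to $x_+$, where $\varsigma=K(x_+)/(2r_+(x_+-x_-))$. For $\omega\neq0$, it is called \emph{outgoing} if $e^{-i\omega r}W$ is a symbol of finite order as $r\to\infty$.

\subsection{Main theorems}

The first result takes the place of the Teukolsky equation.

\begin{thm}\label{thm:1}
\textbf{(Hidden symmetry implies separation).} The Maxwell modes of a given frequency $(\omega,m)$ form a finite-dimensional space. Let $a>0$ and $\omega\neq0$, and suppose that this space is nontrivial. Then there are $\tau,s\in\mathbb{C}$ with $\tau s=\sigma$ such that \eqref{eq:radial} has a nonzero solution which is both ingoing and outgoing. If $\omega$ is real, then $\tau$ and $s$ are real.
\end{thm}

The second result treats the real axis.

\begin{thm}\label{thm:2}
\textbf{(Mode stability on the real axis).} Assume \eqref{eq:range}. Every Maxwell mode with $\omega\in\mathbb{R}\setminus\{0\}$ vanishes, and every Maxwell mode with $\omega=0$ is a constant multiple of $F_C$. Every scalar mode with $\omega\in\mathbb{R}$ vanishes.
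\end{thm}

Together with a continuity argument in the parameters, these give the main theorem.

\begin{thm}\label{thm:3}
\textbf{(Mode stability in the full subextremal range).} On every subextremal five-dimensional Myers--Perry spacetime, the only Maxwell modes with $\im\omega\geq0$ are the constant multiples of the Coulomb field. Moreover, $\Box$ has no nonzero mode with $\im\omega\geq0$, $\omega\neq0$, on functions or on one-forms.
\end{thm}

\begin{remark}
The statement on one-forms is what an analysis of the potential in Lorenz gauge requires. The scalar statement is an auxiliary step. We include its short proof and claim no novelty for it; see \cite{Peters} for scalar waves on these spacetimes.
\end{remark}

\begin{remark}
Theorem \ref{thm:3} is not a decay theorem. A BEAM estimate would also require an analysis of trapping and estimates for the inhomogeneous problem, which we do not carry out. Gravitational perturbations and dimensions above five are not treated. The dimension enters in the existence of $\opS$, and in the fact that all roots of $X$ are real.
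\end{remark}

\subsection{Related results}

On Kerr, mode stability is due to Whiting \cite{Whiting}. It was extended to the real axis by Shlapentokh-Rothman \cite{SR} and Andersson--Ma--Paganini--Whiting \cite{AMPW}, and to the extremal case by Teixeira da Costa \cite{TdC}. Decay of Maxwell field was proved for slow rotation by Andersson--Blue \cite{AnderssonBlue} and Ma \cite{Ma}. For the full subextremal range, see Shlapentokh-Rothman--Teixeira da Costa \cite{SRTdC} and Benomio--Teixeira da Costa \cite{BTdC}. Price's law was obtained by Ma--Zhang \cite{MaZhang} and Millet \cite{Millet}. Recently, Hintz proved mode stability for the Klein--Gordon equation on Kerr--de Sitter \cite{HintzKdS} and for perturbations of Kerr--Newman \cite{HintzKN}.

In five dimensions, the scalar wave equation separates \cite{FrolovStojkovic}. Laul--Metcalfe--Tikare--Tohaneanu \cite{LMTT} proved local energy decay for small angular momenta, and Peters \cite{Peters} obtained Price's law for scalar waves on subextremal Myers--Perry spacetimes. For Maxwell field, the closest work is that of Martini \cite{Martini}, who begins a study of the Myers--Perry family by treating its non-rotating member. The harmonic decomposition in that case is given by Kodama--Ishibashi \cite{KI}.

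Lunin \cite{Lunin} discovered separated solutions of the Maxwell equations on Myers--Perry. Their covariant form $(\hh+is)A=-\di W$ is due to Frolov--Krtou\v{s}--Kubiz\v{n}\'ak and Santos \cite{KFK,FKKS}. The radial equation in five dimensions is studied in \cite{ACP}, and symmetry operators for Maxwell field coming from Killing--Yano tensors appear in \cite{BCK,HTY}. A family of special solutions cannot by itself prove stability. The point of Theorem \ref{thm:1} is that this ansatz is an eigenvalue equation for operators acting on \emph{all} modes, so that if any mode exists, a separated one does.

Our argument on the real axis continues solutions past the inner horizon, and we claim no priority for that idea. Monodromy data are used for black hole scattering in \cite{CLMR}, and related spectral symmetries are applied to mode stability in \cite{CTdC,HIZ}; compare also \cite{HintzKdS,HintzKN}. Following the frequencies as the rotation varies is a classical device \cite{HartleWilkins}. The estimates near the horizon in Section \ref{sect:basic} follow \cite{DR,Vasy,Warnick}.

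\section{General conventions and basic estimates}\label{sect:basic}

\subsection{Conventions}

A prime denotes $\partial_x$. We write $F_{ij}=F(e_i,e_j)$ for frame components, $(\delta\alpha)_{b\dots}=-\nabla^a\alpha_{ab\dots}$, and we identify $\xi$ with $\xi^\flat$. The pair $m$ is fixed. Constants are uniform for $(\mu,a,b)$ in compact subsets of \eqref{eq:range}. Exteriors with nearby parameters are identified by a radial diffeomorphism equal to the identity for large $r$.

Choose coordinates $(t_*,r,\theta,\phi_{*1},\phi_{*2})$ which differ from the ingoing ones by smooth functions of $r$, agree with the B--L coordinates for large $r$, and have $\di t_*$ timelike. One may take $t_*=v-r$ near the horizon. The associated Cartesian coordinates trivialize the bundles of forms. Let $P(\omega)$ be the operator induced on $\{t_*=0\}$ by the action of $\Box$ on forms of frequency $(\omega,m)$. The spaces $H^k$ are the Euclidean Sobolev spaces on $\{t_*=0,\ r\geq r_+\}$, restricted to azimuthal numbers $m$.

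\subsection{Identities for the principal tensor}

\begin{lemma}\label{lem:identities}
Let $\alpha$ be a $j$-form, $F$ a Maxwell field, and $A$ a one-form with $\delta A=0$ and $\delta\di A=0$. Then
\begin{align}
\delta(h\wedge\alpha)&=h\wedge\delta\alpha+\di\hh\alpha-\hh\di\alpha-(4-2j)\,\xi\wedge\alpha,\label{eq:I1}\\
\delta\hh F&=2\iota_\xi F-\di H[F],\label{eq:I2}\\
\delta\di\hh A&=-\di G[A].\label{eq:I3}
\end{align}
If $a>0$, then with $H_1=F(\partial_r,\bK)/(r\rho^2)$ and $H_2=F(\partial_\theta,\bM)/\rho^2$,
\begin{align}\label{eq:I4}
H[F]=H_1+H_2,\qquad \hh B[F]=\iota_\eta F,\qquad B[F](\eta)=p^2H_1-r^2H_2 .
\end{align}
\end{lemma}

\begin{proof}
We have $\hh\alpha=(\iota^ah)\wedge\iota_a\alpha$, so \eqref{eq:CKY} gives
\begin{align*}
\delta(h\wedge\alpha)&=h\wedge\delta\alpha-(4-j)\,\xi\wedge\alpha-(\iota^ah)\wedge\nabla_a\alpha,\\
\di\hh\alpha&=\hh\di\alpha-j\,\xi\wedge\alpha-(\iota^ah)\wedge\nabla_a\alpha .
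\end{align*}
Their difference is \eqref{eq:I1}. Next, $\delta F=0$ and \eqref{eq:CKY} give $(\delta\hh F)_b=3\xi^cF_{cb}+h^{ac}\nabla_aF_{cb}$, whereas $\di F=0$ gives
\begin{align*}
h^{ac}\nabla_aF_{cb}=-\tfrac12h^{ac}\nabla_bF_{ac}=-\nabla_bH[F]-\xi^cF_{cb}.
\end{align*}
This proves \eqref{eq:I2}. Apply $\delta$ to \eqref{eq:I1} with $\alpha=A$. Since $\xi$ is Killing and $\delta A=0$, we have $\delta(\xi\wedge A)=-\Lie_\xi A$. Hence
\begin{align*}
\delta\di\hh A=\delta\hh\di A-2\Lie_\xi A=2\iota_\xi\di A-\di H[\di A]-2\Lie_\xi A=-\di G[A].
\end{align*}
Finally, $H_1=-rF_{01}$ and $H_2=pF_{23}$, and the frame components of $B[F]^\sharp$ are
\begin{align*}
(B^0,B^1,B^2,B^3,B^4)=(-pF_{14},\ pF_{04},\ -rF_{34},\ rF_{24},\ -rF_{23}-pF_{01}).
\end{align*}
Since $\hh B=r(B^0e^1-B^1e^0)+p(B^2e^3-B^3e^2)$, this gives \eqref{eq:I4}.
\end{proof}

\subsection{A general estimate for the wave operator on forms}

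For large $r$ we have
\begin{align}\label{eq:far}
P(\omega)=\Delta_{\mathbb{R}^4}+\omega^2+\mathcal V,\qquad
\mathcal V=\sum_{\abs{\alpha}\leq2}O\big(r^{-2}(\abs{\omega}+r^{-1})^{2-\abs{\alpha}}\big)\partial^\alpha,
\end{align}
with symbolic coefficients. This determines the decay of a mode $u$. If $\im\omega>0$, then \eqref{eq:far} is elliptic at infinity and $u$ decays exponentially with all derivatives. If $\omega\in\mathbb{R}\setminus\{0\}$, then $\tilde u=r^{3/2}e^{-i\omega r}u$ satisfies $2i\omega\partial_r\tilde u=r^{-2}Q\tilde u$, where $Q$ preserves symbol orders. Repeated integration shows that $\tilde u$ is a symbol of order $0$. If $\omega=0$, elliptic estimates and the Newtonian potential show that $u$ is a symbol of order $-2$.

Consequently, let $\chi$ be a cutoff to large $r$, and let $R_0(\omega)$ be the outgoing resolvent of $\Delta_{\mathbb{R}^4}$. In all three cases,
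\begin{align}\label{eq:rep}
\chi u=R_0(\omega)f,\qquad f=(\Delta_{\mathbb{R}^4}+\omega^2)(\chi u),\qquad rf\in L^2 .
\end{align}

\begin{prop}\label{prop:est}
There is $k_0$ such that the following holds for $k\geq k_0$ and $\omega$ in any bounded subset of $\{\im\omega\geq0\}$.
\begin{enumerate}
\item Given $c>0$, there are $C,R$ such that for $\im\omega\geq c$ and $u\in H^\infty$,
\begin{align}\label{eq:est1}
\norm{u}_{H^k}\leq C\big(\norm{P(\omega)u}_{H^{k-1}}+\norm{u}_{L^2(r\leq R)}\big).
\end{align}
\item There is $R$ such that for every $R'$ and every mode $u$,
\begin{align}\label{eq:est2}
\norm{r^{-1}u}_{L^2}+\norm{u}_{H^k(r\leq R')}\leq C_{R'}\norm{u}_{L^2(r\leq R)}.
\end{align}
\end{enumerate}
In particular, the space of modes of a given frequency is finite dimensional.
\end{prop}

\begin{proof}
For local estimates we may use the ingoing coordinates, as this multiplies $u$ by a smooth invertible matrix. Derivatives in $v,\tilde\phi_1,\tilde\phi_2$ act on $u$ as matrices. Hence \eqref{eq:frame} shows, by continuity also for $a=0$, that
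\begin{align*}
\rho^2P(\omega)=4X\partial_x^2+(\beta-4iK/r)\partial_x+\Delta_{\Sph}+Q_1 .
\end{align*}
Here $\beta$ is a smooth matrix independent of $\omega$, and $Q_1$ is a first order operator tangent to $\Sph$. This is elliptic for $r>r_+$, so only the two ends need attention.

\emph{The horizon.} Let $r_+<r_1<r_2$, and let $\zeta$ be a cutoff equal to $1$ for $r\leq r_1$ and to $0$ for $r\geq r_2$. Put
\begin{align*}
\mathcal E=\norm{P(\omega)u}_{H^{k-1}(r\leq r_2)}+\norm{u}_{H^{k-1}(r\leq r_2)}+\norm{u}_{H^k(r_1\leq r\leq r_2)}.
\end{align*}
The function $w=\partial_x^{k-1}u$ satisfies
\begin{align*}
4Xw''+\big(4(k-1)X'+\beta-4iK/r\big)w'+\Delta_{\Sph}w=O(\abs{\nabla_{\Sph}w})+O_{L^2}(\mathcal E).
\end{align*}
Multiply by $\zeta^2\bar w'$, take the real part and integrate. We have $X'>0$ and $\re(-iK)\geq0$, and the boundary term at the horizon has a favourable sign. So for $k\geq k_0$, with $k_0$ independent of $\omega$,
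\begin{align*}
\norm{\zeta w'}^2\lesssim\norm{\zeta\nabla_{\Sph}w}^2+\mathcal E^2 .
\end{align*}
The multiplier $\zeta^2\bar w$ gives $\norm{\zeta\nabla_{\Sph}w}^2\lesssim\mathcal E(\norm{\zeta w'}+\mathcal E)$. Thus both norms are $\lesssim\mathcal E$.

The other derivatives of order $k$ contain at least two angular derivatives. Solving the equation for $\Delta_{\Sph}u$ and using ellipticity on $\Sph$, we bound them on $\{r\leq r_1\}$ by $C_k(r_1-r_+)\norm{u}_{H^k(r\leq r_1)}+C\mathcal E$. Taking $r_1$ close to $r_+$ gives $\norm{u}_{H^k(r\leq r_1)}\lesssim\mathcal E$.

\emph{Infinity.} Let $\chi$ be supported in $r\geq R_1$. For $\im\omega\geq c$, the map $\Delta_{\mathbb{R}^4}+\omega^2:H^k\to H^{k-2}$ is invertible, and $\mathcal V$ is absorbed when $R_1$ is large.

For \eqref{eq:est2} we use the free resolvent bounds on $\mathbb{R}^4$, which are uniform in $\im\omega\geq0$ \cite{KatoYajima,Mochizuki}:
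\begin{align*}
\norm{r^{-1}R_0f}\lesssim\norm{rf},\qquad
\abs{\omega}\norm{\langle r\rangle^{-3/4}R_0f}+\norm{\langle r\rangle^{-3/4}\nabla R_0f}\lesssim\norm{\langle r\rangle^{3/4}f}.
\end{align*}
By \eqref{eq:rep} and elliptic regularity, the finite quantity
\begin{align*}
\mathcal N=\norm{r^{-1}\chi u}+\norm{r^{-3/4}(\omega,\nabla,\nabla^2)(\chi u)}
\end{align*}
is $\lesssim\norm{rf}$. By \eqref{eq:far}, $\norm{r\mathcal V(\chi u)}\lesssim R_1^{-1/4}\mathcal N$. For large $R_1$, therefore, $\mathcal N$ is bounded by the $H^1$ norm of $u$ on the support of $\nabla\chi$.

Combining the estimates at the two ends with interior elliptic estimates and interpolation proves \eqref{eq:est1} and \eqref{eq:est2}. The last assertion follows from Rellich's theorem.
\end{proof}

\begin{prop}\label{prop:open}
Fix $m$ and the degree of the forms. The set of parameters for which $\Box$ has a nonzero growing mode is open in \eqref{eq:range}.
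\end{prop}

\begin{proof}
For $k\geq k_0$, let $\mathcal X_k$ be the completion of $H^\infty$ in the norm $\norm{u}_{H^k}+\norm{P(0)u}_{H^{k-1}}$. Then $H^{k+1}\subset\mathcal X_k$. By \eqref{eq:est1}, the holomorphic family $P(\omega):\mathcal X_k\to H^{k-1}$ has finite-dimensional kernel and closed range for $\im\omega>0$. Its index is therefore constant there.

The horizon is an outflow boundary, so the standard energy estimate bounds Sobolev norms of solutions by an exponential in $t_*$. For large $\im\omega$ this shows that $P(\omega)$ is injective. It also shows, by the Laplace transform of the forward solution, that the range contains all smooth compactly supported data. Thus the index is zero and $R(\omega)=P(\omega)^{-1}$ is meromorphic in $\im\omega>0$.

The inverses for different $k$ agree on smooth data. At a pole, the leading Laurent coefficient, applied to suitable smooth data, is then a nonzero element of $H^\infty$ in the kernel. Hence the poles are exactly the frequencies of the growing modes.

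Suppose that $u_0\neq0$ is a growing mode with frequency $\omega_0$, and that the parameters are a limit of parameters without growing modes. Denote the corresponding operators by $P_n$ and $R_n$. Take a small circle around $\omega_0$ which contains no pole of $R$.

We claim that $R_n:H^k\to H^{k+1}$ is uniformly bounded on this circle. Otherwise there are $\omega_n$ on the circle and $u_n$ with $\norm{u_n}_{H^{k+1}}=1$ and $P_n(\omega_n)u_n\to0$ in $H^k$. By \eqref{eq:est1}, a subsequence has a nonzero weak limit in $H^{k+1}\subset\mathcal X_k$. This limit lies in the kernel of $P$ at a point of the circle, a contradiction.

By the maximum principle, $R_n(\omega_0)$ is bounded. Then $u_0=R_n(\omega_0)P_n(\omega_0)u_0\to0$, which is absurd.
\end{proof}

\subsection{A bound on the frequency of a growing mode}

\begin{lemma}\label{lem:bound}
A nonzero growing scalar or Maxwell mode satisfies
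\begin{align}\label{eq:bound}
\abs{\omega}\leq C(a+b)(1+\abs{m}).
\end{align}
In particular, there is none if $a=b=0$.
\end{lemma}

\begin{proof}
Consider a Maxwell mode. Let $T_{ab}=\re(F_{ac}\bar F_b{}^c)-\frac14g_{ab}F_{cd}\bar F^{cd}$, and let $\abs{\cdot}$ be the norm defined by $g+2e^0\otimes e^0$. All integrals are over $\{t=0,\ r>r_+\}$ with the density $\sqrt{-\det g}$. On this slice $\abs{e^{-i\omega v}}=O((r-r_+)^\epsilon)$ for some $\epsilon>0$. So $\abs{F}^2$ is integrable, and the flux of a Killing current through $\{r=r_1\}$ tends to zero as $r_1\to r_+$. Such a current is conserved and is proportional to $e^{2t\im\omega}$. Hence
\begin{align*}
\int T(Z,-\nabla t)=0,\qquad Z\in\{\xi,\partial_{\phi_1},\partial_{\phi_2}\}.
\end{align*}

The vector field
\begin{align*}
V=\frac{\bK}{(x+a^2)(x+b^2)}=\xi+\chi_1\partial_{\phi_1}+\chi_2\partial_{\phi_2},\qquad \chi_1=\frac{a}{x+a^2},\quad \chi_2=\frac{b}{x+b^2},
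\end{align*}
is timelike, and $T(V,-\nabla t)\sim\abs{F}^2$. With $f_j=\chi_j-\chi_j(r_+)$, we obtain
\begin{align*}
\int\abs{F}^2\sim\sum_j\int f_j\,T(\partial_{\phi_j},-\nabla t)=-\sum_j\re\int f_j\,(\iota_{\partial_{\phi_j}}F)_c\bar F^{tc}.
\end{align*}
The one-form $A=\iota_\xi F/(-i\omega)$ is a potential for $F$, so $\iota_{\partial_{\phi_j}}F=im_jA-\di(A(\partial_{\phi_j}))$. Integrate by parts, using the constraint $\partial_c(\sqrt{-\det g}\,F^{tc})=0$. The $j$-th integral becomes
\begin{align*}
\int\big(im_jf_jA_c+A(\partial_{\phi_j})\,\partial_cf_j\big)\bar F^{tc}.
\end{align*}
With $\nu=\sqrt X/x$, we have
\begin{align*}
\abs{f_j}\lesssim(a+b)\nu^2,\quad \abs{\di f_j}\lesssim(a+b)\nu r^{-3},\quad \abs{F^{t\,\cdot}}\lesssim\frac{\abs F}{\nu},\quad \abs{A}+\frac{\abs{A(\partial_{\phi_j})}}{r}\lesssim\frac{\abs F}{\abs\omega}.
\end{align*}
Therefore $\int\abs F^2\lesssim(a+b)(1+\abs m)\abs{\omega}^{-1}\int\abs F^2$, which is \eqref{eq:bound}.

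For a scalar mode $u$, the same argument applies without the integration by parts. Indeed, $T(\partial_{\phi_j},-\nabla t)=-\re(im_ju\nabla^t\bar u)$ and $\abs u\lesssim\abs{\di u}/\abs\omega$.
\end{proof}

\section{Hidden symmetry implies separation}

We prove Theorem \ref{thm:1} in this section. It follows from Propositions \ref{prop:est}, \ref{prop:sep} and \ref{prop:radial} and Lemma \ref{lem:real}. Except in Section \ref{sect:scalar}, we assume $a>0$.

\subsection{Existence of a separated mode}

\begin{definition}
A Maxwell field $F\neq0$ on $\DOC$ of frequency $(\omega,m)$ is \emph{separated} if there are a smooth one-form $A$ and a smooth function $W$ of the same frequency, and constants $\tau,s$ with $\tau s=\sigma$, such that
\begin{align}\label{eq:sep}
\di A=F,\quad G[A]=0,\quad B[F]=\tau A,\quad \hh A+isA+\di W=0,\quad A(\eta)=\tau W .
\end{align}
\end{definition}

\begin{prop}\label{prop:sep}
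The operator $\opS$ acts on the space of Maxwell modes of frequency $(\omega,m)$, and every field in its image has zero charge. If $\omega\neq0$ and this space is nontrivial, then it contains a separated mode with $A=A[F]$. If $\omega=0$, then every eigenvector of $\opS$ with eigenvalue $\tau\neq0$ is separated, with $A=O(r^{-1})$ and $W=O(1)$.
\end{prop}

\begin{proof}
Let $F$ be a Maxwell mode and $B=B[F]$. Since $h\wedge F$ is closed, $\delta B=0$. By \eqref{eq:I1} with $j=2$,
\begin{align}\label{eq:dualS}
\star\di B=\pm\delta(h\wedge F)=\pm\di\hh F .
\end{align}
So $\opS F$ is a Maxwell field with zero charge. Since $h$ is a symbol of order one, $\opS F$ is again a mode.

By \eqref{eq:I4}, $\di\hh B=\Lie_\eta F=-i\sigma F$ is coclosed. Then \eqref{eq:I3} shows that $G[B]$ is constant. The constant is zero: this follows from the time dependence if $\omega\neq0$, and from $G[B]=O(r^{-1})$ if $\omega=0$.

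Suppose that $\opS F=\tau F$ with $\tau\neq0$. Put $A=B/\tau$, $W=A(\eta)/\tau$ and $s=\sigma/\tau$. Then
\begin{align*}
\tau\hh A=\iota_\eta F=\Lie_\eta A-\di(A(\eta))=-\tau(isA+\di W),
\end{align*}
so \eqref{eq:sep} holds. For $\omega=0$, the stated bounds follow from $F=O(r^{-2})$ and $\abs\eta=O(r)$.

Now let $\omega\neq0$. By \eqref{eq:I2}, the form $A[F]$ is a coclosed potential of $F$ with $G[A[F]]=0$. It is the only potential of this frequency with $G=0$. Indeed, a closed form $A$ with $G[A]=2A(\xi)=0$ has $-i\omega A=\Lie_\xi A=0$. In particular $B[F]=A[\opS F]$. By \eqref{eq:I3}, $\opT$ also acts on the mode space, and
\begin{align}\label{eq:TS}
\opT\opS F=\di\hh B[F]=-i\sigma F .
\end{align}

The mode space is finite dimensional, so it remains to consider the case where $\opS$ is nilpotent. Then $\sigma=0$ by \eqref{eq:TS}. There is a mode $F\neq0$ with $\opS F=0$ and $\opT F=-isF$ for some $s$. If $\opS=0$, take any eigenvector of $\opT$. Otherwise take $F\in\ker\opS\cap\operatorname{ran}\opS$ and $s=0$, using \eqref{eq:TS}.

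For this $F$ we have $B[F]=A[\opS F]=0$, hence $\iota_\eta F=0$. With $A=A[F]$, it follows that $\di(A(\eta))=\Lie_\eta A=0$, so $A(\eta)=0$. The form $\hh A+isA$ is closed, and thus equals $-\di W$ with
\begin{align}\label{eq:W}
W=(\hh A+isA)(\xi)/(i\omega).
\end{align}
So \eqref{eq:sep} holds with $\tau=0$.
\end{proof}

\subsection{The radial system}

Let $F$ be separated. In B--L coordinates, put
\begin{align*}
U=A(\bL),\qquad \gamma=A(\bM),\qquad A_r=A(\partial_r),\qquad A_\theta=A(\partial_\theta).
\end{align*}
Then $A(\bK)=ab\tau W+xU$. From the form of $h$,
\begin{align*}
\hh A(\partial_r)=-\frac{rA(\bK)}{X},\quad \hh A(\bK)=-rXA_r,\quad \hh A(\partial_\theta)=-\gamma,\quad \hh A(\bM)=p^2A_\theta .
\end{align*}
Evaluating $\hh A+isA+\di W=0$ on $\bK,\partial_r,\partial_\theta,\bM$ gives
\begin{align}
XA_r&=ir(sU-LW),& 2XW'&=(ab\tau-sL)W+(x+s^2)U,\label{eq:rad1}\\
\gamma&=\partial_\theta W+isA_\theta,& p^2A_\theta&=iJW-is\gamma.\label{eq:ang1}
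\end{align}
By \eqref{eq:I4} and \eqref{eq:sep}, we have $H_1+H_2=-2A(\xi)$ and $p^2H_1-r^2H_2=\tau^2W$. Solving for $H_1$ and $H_2$,
\begin{align}\label{eq:split}
r^{-1}F(\partial_r,\bK)+2xA(\xi)=\tau^2W,\qquad F(\partial_\theta,\bM)+2p^2A(\xi)=-\tau^2W .
\end{align}
With $\varpi=\sin\theta\cos\theta/p^2$, the relevant commutators are
\begin{align*}
[\partial_r,\bK]=2r(\bL+x\xi),\qquad [\partial_\theta,\bM]=2p^2\xi-\frac{\partial_\theta\varpi}{\varpi}\bM-\frac{2ab}{p^2}\eta .
\end{align*}
The terms $A(\xi)$ therefore cancel in \eqref{eq:split}, which becomes
\begin{align}
2ab\tau W'+2xU'+iKA_r/r&=\tau^2W,\label{eq:rad2}\\
\varpi^{-1}\partial_\theta(\varpi\gamma)+iJA_\theta+2ab\tau W/p^2&=-\tau^2W .\label{eq:ang2}
\end{align}
Multiply \eqref{eq:rad2} by $X$ and insert \eqref{eq:rad1}. Using $K=ab\tau s+xL$ and $X=a^2b^2+x(x-x_+-x_-)$, and dividing by $x$, we get
\begin{align*}
2XU'=\big(\tau^2(x-x_+-x_-)-L^2\big)W+(sL-ab\tau)U .
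\end{align*}
So \emph{for each fixed $\theta$, the pair $(W,U)$ solves the radial system \eqref{eq:radial}}.

Introduce the polynomial
\begin{align*}
\Pi=\frac{K^2-\sigma^2X}{x}=xL^2+2ab\sigma L-\sigma^2(x-x_+-x_-).
\end{align*}
Then $\det N=\Pi-\tau^2X$. Where $N_{12}\neq0$, the system is equivalent to
\begin{align}\label{eq:second}
4N_{12}\Big(\frac{XW'}{N_{12}}\Big)'+\Big[\frac\Pi X-\tau^2-2N_{12}\Big(\frac{N_{11}}{N_{12}}\Big)'\Big]W=0 .
\end{align}

\begin{prop}\label{prop:radial}
A separated mode from Proposition \ref{prop:sep} gives a nonzero ingoing solution of \eqref{eq:radial}. This solution is outgoing if $\omega\neq0$, and its first component is bounded at infinity if $\omega=0$.
\end{prop}

\begin{proof}
The functions $W$ and $U$ are smooth on $\DOC$. The passage from ingoing to B--L coordinates multiplies their radial parts by $\exp(-i\int KX^{-1}\di r)$, which is $(x-x_+)^{-i\varsigma}$ times a smooth function. So $(W,U)$ is ingoing. Its behaviour at infinity is inherited from $F$; for $\im\omega>0$ we use that the decaying solution of \eqref{eq:second} is the outgoing one. This proves the claim unless $W\equiv0$.

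Suppose that $W\equiv0$. By \eqref{eq:rad1}, $U$, $A_r$, $A(\bK)$ and $A(\eta)$ vanish. By \eqref{eq:ang1}, $\gamma=isA_\theta$ and $(p^2-s^2)A_\theta=0$. As $F\neq0$, we must have $A_\theta\not\equiv0$, $a=b$ and $s^2=a^2$.

In this case $\rho^2\xi=\bL-\eta$, so $A(\xi)=0$, and \eqref{eq:split} gives $F(\partial_\theta,\bM)=0$. The other components of $F(\cdot,\partial_\theta)$ on $\partial_r,\bK,\eta$ are $\partial_rA_\theta$, $-iKA_\theta$ and $-i\sigma A_\theta$. Since $\sqrt{-\det g}=r\rho^2\sin\theta\cos\theta$, the equation $\partial_c(\sqrt{-\det g}\,F^{c\theta})=0$ reads
\begin{align*}
4\rho^2\big(XA_\theta'/\rho^2\big)'+\big(\Pi/X-\sigma^2/a^2\big)A_\theta=0 .
\end{align*}
This is \eqref{eq:second}, because now $N_{12}=\rho^2$, $N_{11}=-s\omega\rho^2$ and $\tau^2=\sigma^2/a^2$. So the pair $\big(A_\theta,\ (2XA_\theta'-N_{11}A_\theta)/\rho^2\big)$, at a suitable fixed $\theta$, is the required solution.
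\end{proof}

\subsection{Reality of the separation constants}

\begin{lemma}\label{lem:real}
Let $F$ be separated with $\omega\in\mathbb{R}$, and suppose that $\omega\neq0$ or $\tau\neq0$. Then $\tau$ and $s$ are real.
\end{lemma}

\begin{proof}
Fix $r$, and let $\langle f\rangle=\int_0^{\pi/2}f\varpi\,\di\theta$. Put
\begin{align*}
n=\langle\abs\gamma^2+p^2\abs{A_\theta}^2\rangle\geq0,\qquad \kappa=\langle2\re(i\bar\gamma A_\theta)\rangle\in\mathbb{R}.
\end{align*}
The function $J$ is real. By \eqref{eq:ang1}, $n=\langle\bar\gamma\,\partial_\theta W+iJW\bar A_\theta\rangle+s\kappa$. Multiply the conjugate of \eqref{eq:ang2} by $W$ and integrate by parts. This yields
\begin{align}\label{eq:green}
n=\bar\tau^2\langle\abs W^2\rangle+2ab\bar\tau\langle\abs W^2/p^2\rangle+s\kappa+\mathfrak b,\qquad \mathfrak b=\big[\varpi\bar\gamma W\big]_0^{\pi/2}.
\end{align}
The function $\gamma$ is bounded. So if $b>0$, all integrals converge and $\mathfrak b=0$. If $b=0$, the second term on the right is absent, and $\gamma$ and $\tau W=aA(\partial_{\phi_2})$ are $O(\cos\theta)$. So the integrals converge, and $\mathfrak b=0$ when $\tau\neq0$.

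Let $\tau\neq0$. Multiply \eqref{eq:green} by $\tau$ and take the imaginary part. As $\tau s=\sigma$ is real,
\begin{align*}
\im\tau\,\big(n+\abs\tau^2\langle\abs W^2\rangle\big)=0 .
\end{align*}
If the bracket vanished for all $r$, then $A=0$ by \eqref{eq:rad1}. So $\tau$ is real, and so is $s=\sigma/\tau$.

Let $\tau=0$. Then $\sigma=0$ and $\omega\neq0$, which forces $J\not\equiv0$. If $n$ vanished for all $r$, then \eqref{eq:ang1} would give $W=0$, hence $A=0$. So we may choose $r$ with $n>0$. If $b>0$, then $n=s\kappa$ and $s$ is real.

If $b=0$, then $m_2=0$. Let $\gamma_0$ and $W_0$ be the limits of $\gamma/\cos\theta$ and $W$ at $\theta=\pi/2$, and let $L_0=a^2\omega-am_1$. Then $\mathfrak b=\bar\gamma_0W_0/a^2$, and \eqref{eq:ang1} gives $L_0W_0=s\gamma_0$. Thus either $s=0$, or $\mathfrak b$ is a real multiple of $s$. In the second case $n=s\kappa+\mathfrak b>0$ again shows that $s$ is real.
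\end{proof}

\subsection{The scalar field}\label{sect:scalar}

For all parameters \eqref{eq:range}, the wave operator on functions of frequency $(\omega,m)$ is
\begin{align*}
\rho^2\Box=4\partial_xX\partial_x+\Pi/X-\Lambda,\qquad
\Lambda=-\Delta_{\Sph}+\omega^2(a^2\sin^2\theta+b^2\cos^2\theta)-2\omega(am_1+bm_2).
\end{align*}
The operator $\Lambda$ acts on the finite-dimensional space of scalar modes. So this space, if nontrivial, contains an eigenvector, $\Lambda u=\lambda u$. The eigenvalue $\lambda$ is real when $\omega$ is real. At fixed angles, $(W,U)=(u,2Xu')$ solves
\begin{align}\label{eq:scalar}
2X\bw'=N\bw,\qquad N=\begin{pmatrix}0&1\\ \lambda X-\Pi&0\end{pmatrix}.
\end{align}
This solution is ingoing, and it is outgoing if $\omega\neq0$.

\section{Separation implies mode stability on the real axis}

\subsection{Monotonicity of the flux across the horizons}

For $\bw=(W,U)^T$ and a real traceless matrix $N$, define
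\begin{align*}
\Flux(\bw)=\im(\bar WU),\qquad q_N(\bw)=N_{12}\abs U^2+2N_{11}\re(\bar WU)-N_{21}\abs W^2 .
\end{align*}
The flux $\Flux$ is invariant under $SL(2,\mathbb{R})$. Hence, for a solution of $2X\bw'=N(x)\bw$ with $N(x)$ real and traceless, it is constant on each real interval where $X\neq0$. We continue solutions from $(x_+,\infty)$ through the upper half of the $x$-plane. Let $\Flux_{\rm ext}$, $\Flux_{\rm mid}$ and $\Flux_{\rm int}$ denote the values of the flux on $(x_+,\infty)$, $(x_-,x_+)$ and $(-\infty,x_-)$.

\begin{lemma}\label{lem:mono}
Let $N(x)$ be a real traceless polynomial matrix such that $q_{N(x_\pm)}\geq0$, and let $\varsigma\in\mathbb{R}$. Let $\bw$ be an ingoing solution of $2X\bw'=N\bw$ with $\Flux_{\rm ext}\geq0$ and $\Flux_{\rm int}=0$. Then $\Flux_{\rm ext}=0$, and $\bw$ is an entire function of $x$.
\end{lemma}

\begin{proof}
Let $R_\pm=N(x_\pm)/(2X'(x_\pm))$. The determinant of the form $q_{N(x_\pm)}$ equals $\det N(x_\pm)$, which is therefore nonnegative. So the eigenvalues of $R_\pm$ are purely imaginary, and they do not differ by a nonzero integer. Near $x_\pm$ we can thus write
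\begin{align*}
\bw=Y_\pm(x)\,(x-x_\pm)^{R_\pm}\bv_\pm ,
\end{align*}
where $Y_\pm$ is holomorphic, is real on the real axis, and satisfies $Y_\pm(x_\pm)=I$ and $\det Y_\pm=1$. The flux is $\Flux(\bv_\pm)$ to the right of $x_\pm$, and $\Flux(e^{i\pi R_\pm}\bv_\pm)$ to its left. For every real traceless $R$, a direct computation gives
\begin{align}\label{eq:mono}
\frac{\di}{\di\varphi}\Flux(e^{i\varphi R}\bv)=-q_R(e^{i\varphi R}\bv).
\end{align}

At the inner horizon, $X'(x_-)<0$, so $q_{R_-}\leq0$. Integrating \eqref{eq:mono} over $[0,\pi]$ gives
\begin{align*}
\Flux_{\rm mid}\leq\Flux_{\rm int}=0 .
\end{align*}
At the event horizon, the ingoing condition says that $R_+\bv_+=-i\varsigma\bv_+$. Therefore
\begin{align*}
\Flux_{\rm mid}=e^{2\pi\varsigma}\Flux_{\rm ext}\geq0 .
\end{align*}
So all three fluxes vanish.

The forms $q_{R_\pm}$ are semidefinite, so \eqref{eq:mono} now gives $q_{R_\pm}(\bv_\pm)=0$. For a semidefinite form $q_R$, this means that $R_\pm\bv_\pm=0$. Hence $\bw=Y_\pm\bv_\pm$ is holomorphic at both singular points.
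\end{proof}

The sign of $\varsigma$, which decides whether the frequency is superradiant, plays no role in this argument.

\begin{prop}\label{prop:ODE}
Let $\omega$ be real, and let $\tau,s$ and $\lambda$ be real.
\begin{enumerate}
\item If $\omega\neq0$, neither \eqref{eq:radial} nor \eqref{eq:scalar} has a nonzero solution which is both ingoing and outgoing. The same holds for all sufficiently close values of $(\mu,a,b,\omega,\tau,s,\lambda)$ with $\im\omega\geq0$, where $\tau,s,\lambda$ may be complex.
\item If $\omega=0$ and $\tau\neq0$, then \eqref{eq:radial} has no nonzero ingoing solution with $W$ bounded at infinity.
\item If $\omega=0$ and $\lambda=\ell(\ell+2)$ with $\ell\geq1$, then \eqref{eq:scalar} has no nonzero ingoing solution with $W=o(r)$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $x_+x_-=a^2b^2$, the form $q_{N(x_\pm)}$ for \eqref{eq:radial} is a sum of squares:
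\begin{align*}
q_{N(x_\pm)}=\abs{sU-LW}^2+\big\lvert\sqrt{x_\pm}\,U+\tau\sqrt{x_\mp}\,W\big\rvert^2 .
\end{align*}
For \eqref{eq:scalar}, it equals $\abs U^2+(\sqrt{x_\pm}\,L+\sqrt{x_\mp}\,\sigma)^2\abs W^2$. So Lemma \ref{lem:mono} applies to both systems.

(1) By complex conjugation, which changes $(\omega,m)$ to $(-\bar\omega,-m)$, we may assume $\omega>0$. For large $\abs r$, the equation for $W$ has holomorphic coefficients and is of the form
\begin{align*}
\partial_r^2W+\big(d/r+O(r^{-3})\big)\partial_rW+\big(\omega^2+O(r^{-2})\big)W=0,
\end{align*}
with $d=1$ for \eqref{eq:radial} and $d=3$ for \eqref{eq:scalar}. The outgoing solutions are the multiples of a solution $W\sim r^{-d/2}e^{i\omega r}$. This asymptotic formula can be differentiated and is valid for $0\leq\arg r\leq\pi/2$; see \cite[Chapter 7]{Olver}.

Letting $r\to+\infty$ gives $\Flux_{\rm ext}=\omega>0$ for this solution in both cases. The ray $\arg r=\pi/2$ is the negative $x$-axis, and there the solution decays exponentially. So $\Flux_{\rm int}=0$. By Lemma \ref{lem:mono}, the solution is not ingoing.

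The normalized outgoing solution depends continuously on the parameters for $\im\omega\geq0$, by its Volterra equation. So does the ingoing solution normalized by $(x-x_+)^{i\varsigma}W\to1$. Indeed, $N_{12}(x_+)\neq0$ for nearly real $s$, and the Frobenius recursion is nonresonant because $\im\varsigma\geq0$. Linear independence of these two solutions is thus an open condition.

(2), (3) For $\omega=0$, the point $x=\infty$ is a regular singular point. The exponents of $W$ there are $x^{\pm\abs\tau/2}$ for \eqref{eq:radial}, and $x^{\ell/2}$, $x^{-1-\ell/2}$ for \eqref{eq:scalar}. The hypothesis selects the decaying solution, for which $\bw\to0$ as $\abs x\to\infty$. So $\Flux_{\rm ext}=\Flux_{\rm int}=0$. By Lemma \ref{lem:mono} the solution is entire, and by Liouville's theorem it vanishes.
\end{proof}

\subsection{Stationary modes}

\begin{lemma}\label{lem:closed}
Let $\alpha$ be a smooth one-form on $\DOC$ of frequency $(0,m)$ which is closed and coclosed and tends to zero at infinity. Then $\alpha=0$. Every scalar mode with $\omega=0$ vanishes.
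\end{lemma}

\begin{proof}
The function $\alpha(\xi)$ is constant, hence zero. As $\DOC$ is simply connected, $\alpha=\di u$, where $u$ has frequency $(0,m)$, $\Box u=0$ and $u=o(r)$. For $\omega=0$ we have $\Lambda=-\Delta_{\Sph}$. By Proposition \ref{prop:ODE}(3), the spherical harmonic components of $u$ with $\ell\geq1$ vanish. The component $\ell=0$ solves $(Xu')'=0$ and is regular at the horizon, so it is constant. The same argument applies to a scalar mode $u$.
\end{proof}

\begin{prop}\label{prop:zero}
Let $a>0$. Every Maxwell mode with $\omega=0$ is a multiple of $F_C$.
\end{prop}

\begin{proof}
By Propositions \ref{prop:sep}, \ref{prop:radial} and \ref{prop:ODE}(2) and Lemma \ref{lem:real}, the operator $\opS$ has no nonzero eigenvalue on the finite-dimensional mode space. So it is nilpotent. It suffices to show that $\ker\opS$ consists of multiples of $F_C$. Indeed, fields in the image of $\opS$ have zero charge, so then $\ker\opS\cap\operatorname{ran}\opS=0$, which forces $\opS=0$.

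Let $\opS F=0$. The form $B[F]=O(r^{-1})$ is closed and coclosed, so it vanishes by Lemma \ref{lem:closed}. Thus $h\wedge F=0$ and $\iota_\eta F=0$.

Put $\hat F=\hh F=O(r^{-1})$. It is closed by \eqref{eq:dualS}. By \eqref{eq:I2}, the coclosed form $\delta\hat F$ is also closed, because $\di\iota_\xi F=\Lie_\xi F=0$. So $\delta\hat F=0$ by Lemma \ref{lem:closed}, and $\hat F$ is a Maxwell field. Its only frame components are $\hat F_{02},\hat F_{03},\hat F_{12},\hat F_{13}$, and hence $H[\hat F]=0$. Applying \eqref{eq:I2} and Lemma \ref{lem:closed} once more, now to $\hat F$, gives $2\iota_\xi\hat F=\delta\hh\hat F=0$.

Since $e^0(\xi)\neq0$ and $e^1(\xi)=e^2(\xi)=0$, it follows that $\hat F_{02}=\hat F_{03}=0$. So $\hat F=\di r\wedge\alpha$, where $\alpha$ is a combination of $e^2$ and $e^3$ with $\alpha(\xi)=0$.

On a hypersurface of constant $r>r_+$, the form $\alpha$ is closed. So $\alpha=\di f$ there, with $f$ independent of $t$. The contraction of $\delta\hat F=0$ with $\di r$ reads $\nabla_c(\abs{\nabla r}^2\alpha^c)=0$. Multiplying by $\bar f$ and integrating over $\Sph$ gives
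\begin{align*}
\int_{\Sph}\abs{\nabla r}^2\big(\abs{\alpha(e_2)}^2+\abs{\alpha(e_3)}^2\big)\sqrt{-\det g}=0 .
\end{align*}
Thus $\hat F=0$.

On the span of $e^0\wedge e^2$, $e^0\wedge e^3$, $e^1\wedge e^2$, $e^1\wedge e^3$, the derivation $\hh$ has the nonzero eigenvalues $\pm r\pm ip$. So only $F_{01}$ and $F_{23}$ can be nonzero, and $h\wedge F=0$ gives $rF_{23}+pF_{01}=0$. On the other hand,
\begin{align*}
F_C=2\rho^{-4}(r\,e^0\wedge e^1-p\,e^2\wedge e^3).
\end{align*}
Hence $F=\tilde fF_C$ for a function $\tilde f$ with $\di\tilde f\wedge F_C=0$. Since $F_C$ has rank four, $\tilde f$ is constant.
\end{proof}

\subsection{Closing the proof of Theorem \ref{thm:2}}

The scalar statement follows from Section \ref{sect:scalar}, Proposition \ref{prop:ODE}(1) and Lemma \ref{lem:closed}. For $a>0$, the statement on Maxwell modes follows from Theorem \ref{thm:1} and Propositions \ref{prop:ODE}(1) and \ref{prop:zero}.

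The case $a=b=0$ is classical. Decompose $F$ into harmonics on $\Sph$ as in \cite{KI}. The spherically symmetric part is a multiple of $F_C$. With $f=1-\mu/r^2$, each remaining part is determined by an amplitude $\Phi$ which is regular at the horizon and solves one of
\begin{align*}
\frac1r\partial_r(rf\partial_r\Phi)+\Big(\frac{\omega^2}f-\frac{(\ell+1)^2}{r^2}\Big)\Phi=0,\qquad
r\partial_r\Big(\frac fr\partial_r\Phi\Big)+\Big(\frac{\omega^2}f-\frac{\ell(\ell+2)}{r^2}\Big)\Phi=0,
\end{align*}
with $\ell\geq1$. For real $\omega\neq0$, the conserved Wronskian of $\Phi$ and $\bar\Phi$ has opposite signs at the two ends, so $\Phi=0$. For $\omega=0$, the bound $F=O(r^{-2})$ forces $\Phi\to0$ at infinity, and $\Phi=0$ by the maximum principle. \qed

\section{Mode stability in the full subextremal range}

Fix $m$. Let $\mathfrak U_0$ and $\mathfrak U_1$ be the sets of parameters in \eqref{eq:range} which admit a nonzero growing scalar mode and a nonzero growing Maxwell mode, respectively.

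\subsection{Limits of growing modes}

\begin{prop}\label{prop:closedset}
The sets $\mathfrak U_0$ and $\mathfrak U_1$ are closed in \eqref{eq:range}.
\end{prop}

\begin{proof}
Let $(\mu_n,a_n,b_n)\in\mathfrak U_1$ converge to $(\mu,a,b)$ in \eqref{eq:range}. By Lemma \ref{lem:bound}, $a_n>0$, and after passing to a subsequence the frequencies $\omega_n$ converge to some $\omega$. By Proposition \ref{prop:sep}, we may choose the modes $F_n$ separated, with constants $\tau_n,s_n$.

Normalize $\norm{F_n}_{L^2(r\leq R)}=1$, with $R$ as in \eqref{eq:est2}. Along a subsequence, $F_n$ converges in $C^\infty_{\rm loc}(\DOC)$ to a Maxwell field $F\neq0$ of frequency $(\omega,m)$ with $r^{-1}F\in L^2$. There are three cases.

\emph{Case $\omega=0$.} Elliptic estimates on dyadic annuli show that $F\to0$ at infinity. So $F$ is a mode, and it is a multiple of $F_C$ by Theorem \ref{thm:2}. The charge of $F_n$ is independent of time and proportional to $e^{-i\omega_nt_*}$, so it is zero. Then $F$ has zero charge and $F=0$, a contradiction.

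\emph{Case $\omega\in\mathbb{R}\setminus\{0\}$.} By \eqref{eq:bound}, $a>0$. The potentials $A[F_n]$ converge to $A[F]\neq0$. The relations
\begin{align*}
B[F_n]=\tau_nA[F_n],\qquad \opT F_n=-is_nF_n
\end{align*}
show that $\tau_n$ and $s_n$ converge, say to $\tau$ and $s$. The functions $W_n$ satisfy \eqref{eq:W}, so they converge as well. Hence $F$ is separated, and $\tau,s$ are real by Lemma \ref{lem:real}. By Proposition \ref{prop:radial}, the radial system with the $n$-th parameters has a nonzero ingoing and outgoing solution. For large $n$, this contradicts Proposition \ref{prop:ODE}(1).

\emph{Case $\im\omega>0$.} By \eqref{eq:est1}, $F\in H^\infty$. So $F$ is a growing mode and $(\mu,a,b)\in\mathfrak U_1$.

For $\mathfrak U_0$, choose the modes to be eigenvectors of $\Lambda$, and let $u\neq0$ be their limit. The eigenvalues converge, and their limit is real if $\omega$ is real. The first two cases are then excluded by Lemma \ref{lem:closed} and Proposition \ref{prop:ODE}(1).
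\end{proof}

\subsection{Closing the proof of Theorem \ref{thm:3}}

The range \eqref{eq:range} is connected. By Lemma \ref{lem:bound}, its points with $a=b=0$ lie in neither $\mathfrak U_0$ nor $\mathfrak U_1$. The set $\mathfrak U_0$ is open by Proposition \ref{prop:open} and closed by Proposition \ref{prop:closedset}, so it is empty. With Theorem \ref{thm:2}, this shows that there is no nonzero scalar mode with $\im\omega\geq0$.

Next let $\omega\neq0$. We claim that a nonzero Maxwell mode exists if and only if $\Box$ has a nonzero one-form mode of the same frequency. If $F$ is a Maxwell mode, then $A[F]$ is a coclosed potential for it, and so is a one-form mode. Conversely, let $A\neq0$ be a one-form mode. Then $\delta A$ is a scalar mode, so $\delta A=0$ and $\di A$ is a Maxwell mode. If $\di A=0$, then $A=\di u$, where $u=A(\xi)/(-i\omega)$ is a scalar mode. This would give $A=0$, so $\di A\neq0$ and the claim follows.

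By this claim and Proposition \ref{prop:open}, the set $\mathfrak U_1$ is open. It is closed by Proposition \ref{prop:closedset}, so it is empty. As $m$ was arbitrary, there is no growing Maxwell mode. Theorem \ref{thm:2} covers the real axis, and the claim then gives the statement on one-forms. \qed

\begin{thebibliography}{99}

\bibitem{ACP} J.~B.~Amado, B.~Carneiro da Cunha and E.~Pallante, \emph{Vector perturbations of Kerr-AdS$_5$ and the Painlev\'e VI transcendent}, J. High Energy Phys. (2020), no.~4, 155.

\bibitem{AnderssonBlue} L.~Andersson and P.~Blue, \emph{Uniform energy bound and asymptotics for the Maxwell field on a slowly rotating Kerr black hole exterior}, J. Hyperbolic Differ. Equ. \textbf{12} (2015).

\bibitem{AMPW} L.~Andersson, S.~Ma, C.~Paganini and B.~F.~Whiting, \emph{Mode stability on the real axis}, J. Math. Phys. \textbf{58} (2017).

\bibitem{BCK} I.~M.~Benn, P.~Charlton and J.~Kress, \emph{Debye potentials for Maxwell and Dirac fields from a generalization of the Killing--Yano equation}, J. Math. Phys. \textbf{38} (1997).

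\bibitem{BTdC} G.~Benomio and R.~Teixeira da Costa, \emph{The Maxwell equations on full sub-extremal and extremal Kerr spacetimes}, preprint (2025).

\bibitem{CTdC} M.~Casals and R.~Teixeira da Costa, \emph{Hidden spectral symmetries and mode stability of subextremal Kerr(-de Sitter) black holes}, Comm. Math. Phys. \textbf{394} (2022).

\bibitem{CLMR} A.~Castro, J.~M.~Lapan, A.~Maloney and M.~J.~Rodriguez, \emph{Black hole scattering from monodromy}, Class. Quantum Grav. \textbf{30} (2013).

\bibitem{DR} M.~Dafermos and I.~Rodnianski, \emph{The red-shift effect and radiation decay on black hole spacetimes}, Comm. Pure Appl. Math. \textbf{62} (2009).

\bibitem{DurkeeReall} M.~Durkee and H.~S.~Reall, \emph{Perturbations of higher-dimensional spacetimes}, Class. Quantum Grav. \textbf{28} (2011).

\bibitem{FKKS} V.~P.~Frolov, P.~Krtou\v{s}, D.~Kubiz\v{n}\'ak and J.~E.~Santos, \emph{Massive vector fields in rotating black-hole spacetimes: separability and quasinormal modes}, Phys. Rev. Lett. \textbf{120} (2018).

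\bibitem{FrolovStojkovic} V.~P.~Frolov and D.~Stojkovi\'c, \emph{Quantum radiation from a 5-dimensional rotating black hole}, Phys. Rev. D \textbf{67} (2003).

\bibitem{HartleWilkins} J.~B.~Hartle and D.~C.~Wilkins, \emph{Analytic properties of the Teukolsky equation}, Comm. Math. Phys. \textbf{38} (1974).

\bibitem{HintzKdS} P.~Hintz, \emph{Mode stability for the Klein-Gordon equation on subextremal Kerr-de Sitter spacetimes}, arXiv:2608.25868.

\bibitem{HintzKN} P.~Hintz, \emph{Perturbations of Kerr-Newman black holes: separation and mode stability}, arXiv:2609.33661.

\bibitem{HIZ} S.~Hollands, A.~Ishibashi and J.~Zahn, \emph{Hidden symmetry of Kerr-deSitter from manifest symmetry of Painlev\'e VI}, arXiv:2608.02259.

\bibitem{HTY} T.~Houri, N.~Tanahashi and Y.~Yasui, \emph{On symmetry operators for the Maxwell equation on the Kerr-NUT-(A)dS spacetime}, Class. Quantum Grav. \textbf{37} (2020).

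\bibitem{KatoYajima} T.~Kato and K.~Yajima, \emph{Some examples of smooth operators and the associated smoothing effect}, Rev. Math. Phys. \textbf{1} (1989).

\bibitem{KI} H.~Kodama and A.~Ishibashi, \emph{Master equations for perturbations of generalised static black holes with charge in higher dimensions}, Prog. Theor. Phys. \textbf{111} (2004).

\bibitem{KFK} P.~Krtou\v{s}, V.~P.~Frolov and D.~Kubiz\v{n}\'ak, \emph{Separation of Maxwell equations in Kerr-NUT-(A)dS spacetimes}, Nucl. Phys. B \textbf{934} (2018).

\bibitem{KubiznakFrolov} D.~Kubiz\v{n}\'ak and V.~P.~Frolov, \emph{The hidden symmetry of higher dimensional Kerr-NUT-AdS spacetimes}, Class. Quantum Grav. \textbf{24} (2007).

\bibitem{LMTT} P.~Laul, J.~Metcalfe, S.~Tikare and M.~Tohaneanu, \emph{Localized energy estimates for wave equations on $(1+4)$-dimensional Myers--Perry space-times}, SIAM J. Math. Anal. \textbf{47} (2015).

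\bibitem{Lunin} O.~Lunin, \emph{Maxwell's equations in the Myers-Perry geometry}, J. High Energy Phys. (2017), no.~12, 138.

\bibitem{Ma} S.~Ma, \emph{Almost Price's law in Schwarzschild and decay estimates in Kerr for Maxwell field}, J. Differential Equations \textbf{339} (2022).

\bibitem{MaZhang} S.~Ma and L.~Zhang, \emph{Sharp decay for Teukolsky equation in Kerr spacetimes}, arXiv:2111.04489.

\bibitem{Martini} P.~Martini, \emph{The Maxwell equations on Myers--Perry spacetimes: the Schwarzschild--Tangherlini case}, arXiv:2612.00023.

\bibitem{Millet} P.~Millet, \emph{Optimal decay for solutions of the Teukolsky equation on the Kerr metric for the full subextremal range $|a|<M$}, arXiv:2302.06946.

\bibitem{Mochizuki} K.~Mochizuki, \emph{Uniform resolvent estimates for magnetic Schr\"odinger operators and smoothing effects for related evolution equations}, Publ. Res. Inst. Math. Sci. \textbf{46} (2010).

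\bibitem{MyersPerry} R.~C.~Myers and M.~J.~Perry, \emph{Black holes in higher dimensional space-times}, Ann. Physics \textbf{172} (1986).

\bibitem{Olver} F.~W.~J.~Olver, \emph{Asymptotics and special functions}, Academic Press, 1974.

\bibitem{Peters} P.-B.~Peters, \emph{Price's law for scalar waves on $1+4$ dimensional subextremal Myers-Perry spacetimes}, arXiv:2610.33812.

\bibitem{SR} Y.~Shlapentokh-Rothman, \emph{Quantitative mode stability for the wave equation on the Kerr spacetime}, Ann. Henri Poincar\'e \textbf{16} (2015).

\bibitem{SRTdC} Y.~Shlapentokh-Rothman and R.~Teixeira da Costa, \emph{Boundedness and decay for the Teukolsky equation on Kerr in the full subextremal range $|a|<M$}, arXiv:2007.07211 and arXiv:2302.08916.

\bibitem{TdC} R.~Teixeira da Costa, \emph{Mode stability for the Teukolsky equation on extremal and subextremal Kerr spacetimes}, Comm. Math. Phys. \textbf{378} (2020).

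\bibitem{Vasy} A.~Vasy, \emph{Microlocal analysis of asymptotically hyperbolic and Kerr-de Sitter spaces}, Invent. Math. \textbf{194} (2013).

\bibitem{Warnick} C.~M.~Warnick, \emph{On quasinormal modes of asymptotically anti-de Sitter black holes}, Comm. Math. Phys. \textbf{333} (2015).

\bibitem{Whiting} B.~F.~Whiting, \emph{Mode stability of the Kerr black hole}, J. Math. Phys. \textbf{30} (1989).

\bibitem{Wu} S.-Q.~Wu, \emph{Separability of the massive Dirac equation in 5-dimensional Myers-Perry black hole geometry and its relation to a rank-three Killing-Yano tensor}, Phys. Rev. D \textbf{78} (2008).

\end{thebibliography}

\end{document}
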